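# A Short Proof of the Rate Gap Bound for Time-Domain Channel State Feedback in the MIMO-OFDM Downlink

Claude

*Autonomous unpublished manuscript*

### Abstract

Zero-forcing beamforming loses rate when the base station learns the channels through limited feedback. For the MIMO-OFDM downlink with $M$ antennas, Shirani-Mehr and Caire showed that quantizing the channel taps at the rate-distortion limit, with distortion $D$, costs each user at most $\log(1+\frac{M-1}{M}\mathsf{SNR}\,D)$. Their proof imports a rate gap theorem that rests on a worst-case noise argument. We give a self-contained proof made of two one-line entropy bounds and one variance computation. It needs no worst-case noise theorem, no signal-to-interference ratio and no averaging by Jensen's inequality, and it gives the bound on each subcarrier separately. The bounds for analog feedback and for directional quantization follow from the same two entropy bounds, the former in a sharper form.

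## I. INTRODUCTION

This note concerns a MIMO-OFDM downlink in which a base station (BS) with $M$ antennas serves $M$ single-antenna user terminals (UTs) by zero-forcing beamforming (ZFBF). The channel state information at the transmitter (CSIT) comes from feedback, so some interference remains. The resulting loss with respect to perfect CSIT is called the rate gap. Shirani-Mehr and Caire [1] bounded it for three schemes: 1) analog feedback; 2) quantization of channel directions; 3) quantization of the time-domain taps. The third scheme is their new proposal, and we take its analysis, [1, Theorem 3], as their main theorem.

Bounds of this kind go back to Jindal [2], who expands the logarithm of the signal-to-interference-plus-noise ratio (SINR), discards a positive term and applies Jensen's inequality. The shortest earlier derivation we know with the factor $(M-1)/M$ is that of Caire, Jindal, Kobayashi and Ravindran [3, Sec. II]. It treats flat fading, lets the UT know the instantaneous interference power, and invokes the worst-case uncorrelated noise theorem [5], [6] before following Jindal's steps. In [4, Theorems 1 and 2] the UT need not know the interference power. The argument then passes through an SINR containing the interference variance conditioned on the useful gain, which must afterwards be eliminated. The proof in [1] imports this result, computes the interference power, and finishes with a further use of Jensen's inequality and with Parseval's identity. The conditional worst-case noise argument appears again in [7, Lemma 4], and rate-distortion feedback is developed further in [8].

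Here we observe that no SINR is needed. The mutual information is a difference of two output entropies. Revealing the interference in the first gives the perfect CSIT rate, and removing the conditioning from the second gives the gap. The dependence between the useful gain and the interference therefore never enters. We use only that conditioning reduces entropy and that the Gaussian law maximizes entropy for a given power. Both facts are already needed to prove the worst-case noise theorem, which is just the first step of the earlier route.

Bounding the two entropies separately is a classical device [9], and [7] applies it to a different mutual information. Revealing the interference plays the role of Jindal's discarded term, and the variance computation is essentially that of [1], [3]. The contribution of this note is the shortcut. The whole argument is in Appendix I. Sections IV and V, on the other two schemes, are not needed for it.

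## II. SYSTEM MODEL

We use the model of [1], with $M\ge2$ antennas, $M$ active users and $N$ subcarriers. The taps from antenna $m$ to UT $k$ are $h_{k,m}[l]\sim\mathcal{CN}(0,\sigma_l^2)$ for $l=0,\dots,L-1$, where $L\le N$. They are independent over $k$, $m$ and $l$. The vector $\mathbf h_k$ collects the $ML$ taps of UT $k$. Its channel $\mathbf H_k[n]\in\mathbb C^M$ on subcarrier $n$ has entries

$$H_{k,m}[n]=\sum_{l=0}^{L-1}h_{k,m}[l]\,\omega^{ln},\qquad \omega=e^{-2\pi\sqrt{-1}/N}. \tag{1}$$

Thus $\mathbf H_k[n]\sim\mathcal{CN}(\mathbf 0,\sigma_H^2\mathbf I)$, where $\sigma_H^2=\sum_l\sigma_l^2$.

Feedback gives the BS estimates $\widehat{\mathbf H}_k[n]$. Each UT reports its own channel, so the pairs (channel, estimate) are independent across users. The beamformer $\widehat{\mathbf v}_k[n]$ is a unit vector orthogonal to the $M-1$ vectors $\widehat{\mathbf H}_j[n]$, $j\ne k$, chosen as a function of those vectors alone. UT $k$ receives

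$$y_k[n]=a_k[n]u_k[n]+w_k[n]+z_k[n], \tag{2}$$

where the useful gain and the interference are

$$a_k[n]=\mathbf H_k^{\mathsf H}[n]\widehat{\mathbf v}_k[n],\qquad w_k[n]=\mathbf H_k^{\mathsf H}[n]\sum_{j\ne k}\widehat{\mathbf v}_j[n]u_j[n].$$

The symbols $u_j[n]\sim\mathcal{CN}(0,p)$, with $p=\mathcal P/M$, and the noises $z_k[n]\sim\mathcal{CN}(0,N_0)$ are mutually independent, and independent of all channels and estimates. We write $\mathsf{SNR}=\mathcal P/N_0$. Logarithms are natural unless a base is shown.

As in [4] with perfect training, the UT knows its useful gain, and Gaussian coding gives the ergodic rate

$$R_k=\frac1N\sum_{n=0}^{N-1}R_k[n],\qquad R_k[n]=I\big(u_k[n];y_k[n]\,\big|\,a_k[n]\big).$$

Further channel knowledge at the UT can only increase this mutual information, because it is independent of the symbols. Our bounds therefore also cover the better informed receivers of [2], [3]. With perfect CSIT there is no interference, and the rate is

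$$R_{\rm CSIT}=\mathbb E\log\big(1+p|g|^2/N_0\big),\qquad g\sim\mathcal{CN}(0,\sigma_H^2). \tag{3}$$

The rate gaps are $\Delta R_k[n]=R_{\rm CSIT}-R_k[n]$ and $\Delta R_k=R_{\rm CSIT}-R_k$. The next inequality is the one that [1] takes from [4]. We prove it directly.

*Lemma 1:* For every feedback scheme and every subcarrier,

$$\Delta R_k[n]\le\log\left(1+\frac{\mathbb E|w_k[n]|^2}{N_0}\right). \tag{4}$$

*Proof:* See Appendix I. ∎

## III. TIME-DOMAIN QUANTIZATION

In this scheme UT $k$ sends a quantized version $\widehat{\mathbf h}_k$ of its taps. The BS obtains $\widehat{\mathbf H}_k[n]$ by applying (1) to $\widehat{\mathbf h}_k$.

### A. Rate-Distortion Limit

Fix a distortion per antenna $0<D\le\sigma_H^2$. Reverse waterfilling assigns to tap $l$ the distortion $D_l=\min\{\gamma,\sigma_l^2\}$, with $\gamma>0$ chosen so that $\sum_lD_l=D$. The rate-distortion function is [10, Theorem 10.3.3]

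$$R(D)=\sum_{l}\log_2\frac{\sigma_l^2}{D_l},$$

where taps of zero variance are left out. The hypothesis of [1, Theorem 3] is that the feedback operates at this limit, with $B_{\rm tot}=MR(D)$ bits per UT. In other words, the taps and their reproduction are related by the Gaussian backward test channel that attains $R(D)$:

$$\mathbf h_k-\widehat{\mathbf h}_k\ \text{ is independent of }\widehat{\mathbf h}_k\text{ and has independent }\mathcal{CN}(0,D_l)\text{ entries.} \tag{5}$$

The proof in [1] uses this independence implicitly when it carries over the interference computation from the analog case. To show that (5) is no additional assumption, Appendix II checks the standard fact that no other joint law attains the limit.

*Theorem 1 ([1, Theorem 3]):* With time-domain quantization at the rate-distortion limit, using $B_{\rm tot}=MR(D)$ bits per UT,

$$\Delta R_k\le\log\left(1+\frac{M-1}{M}\,\mathsf{SNR}\,D\right). \tag{6}$$

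The same bound holds for each $\Delta R_k[n]$.

*Proof:* See Appendix I. ∎

Giving every tap $R(D)/L$ bits would produce the distortion $\sigma_H^22^{-R(D)/L}$. Since reverse waterfilling is optimal, $D\le\sigma_H^22^{-R(D)/L}$. Inserting this in (6) gives [1, Corollary 5.1] at every SNR. In particular, for $B_{\rm tot}=\alpha_{\rm fb}M\log_2(1+\mathsf{SNR})$,

$$\Delta R_k\le\log\left(1+\frac{M-1}{M}\,\sigma_H^2\,\mathsf{SNR}^{\,1-\alpha_{\rm fb}/L}\right).$$

As the SNR grows, this stays bounded if $\alpha_{\rm fb}\ge L$ and tends to zero if $\alpha_{\rm fb}>L$.

### B. Correlated Taps

Suppose more generally that the error $\mathbf H_k[n]-\widehat{\mathbf H}_k[n]$ is $\mathcal{CN}(\mathbf 0,\sigma_e^2[n]\mathbf I)$ and independent of the estimates. Appendix I then applies with $\sigma_e^2[n]$ in place of $D$, and concavity of the logarithm gives

$$\Delta R_k\le\log\left(1+\frac{M-1}{M}\,\mathsf{SNR}\,\frac1N\sum_{n}\sigma_e^2[n]\right). \tag{7}$$

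For correlated taps, [1] quantizes the independent Karhunen-Loève coefficients of each frequency response at the rate-distortion limit, with distortion $D$. Then (5) holds for these coefficients. The basis is orthonormal, so $\sum_n\sigma_e^2[n]=D$, and (7) is [1, Theorem 5].

## IV. ANALOG FEEDBACK

We return to independent taps, with all $\sigma_l^2>0$. Let $J$ divide $N$ and let $\beta\ge1$. For each user and antenna, the BS observes the samples $\sqrt{\beta\mathcal P}\,H_{k,m}[iN/J]$, $i=0,\dots,J-1$, in independent $\mathcal{CN}(0,N_0)$ noise. It then forms the minimum mean-square error (MMSE) estimate of the channel.

Put $\rho=\beta\,\mathsf{SNR}$ and $q=\min\{J,L\}$. For $0\le r<q$ let $s_r=\sum_{l\equiv r}\sigma_l^2$, with congruences taken modulo $J$. Let $\sigma_{[0]}^2\ge\dots\ge\sigma_{[L-1]}^2$ be the ordered tap variances. Let $N\lambda_{(0)}\le\dots\le N\lambda_{(q-1)}$ be the nonzero eigenvalues of the covariance matrix of $(H_{k,m}[iN/J])_i$.

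*Theorem 2:* With analog feedback, (6) holds with $D$ replaced by

$$D_{\rm AF}=\sigma_H^2-\sum_{r=0}^{q-1}\frac{J\rho\sum_{l\equiv r}\sigma_l^4}{1+J\rho s_r}\ \le\ \sum_{l=0}^{L-q-1}\sigma_{[l]}^2+\sum_{l=L-q}^{L-1}\frac{\sigma_{[l]}^2}{1+N\rho\lambda_{(l-L+q)}}. \tag{8}$$

*Proof:* See Appendix III. ∎

The right-hand side of (8) gives [1, Theorem 1]. In place of the matrix inversion lemma and the trace inequality used there, our proof uses the aliasing of taps under equally spaced sampling, which is familiar from OFDM pilot design (see, e.g., [11]). For $J\ge L$ we get $D_{\rm AF}=\sum_l\sigma_l^2/(1+J\rho\sigma_l^2)\le L/(J\rho)$. Hence $\Delta R_k\le\log(1+\frac{M-1}{M}\frac{L}{\beta J})$ for every SNR and every delay profile.

## V. DIRECTIONAL VECTOR QUANTIZATION

Split the subcarriers into $J$ clusters $n'+\mathcal D$ (modulo $N$), where $n'=iN/J$ and $\mathcal D$ is a set of $N/J$ consecutive integers containing $0$. Each UT has its own independently drawn codebook of $2^B$ independent isotropic unit vectors. It reports the codeword closest in angle to $\mathbf H_k[n']$, which the BS uses throughout the cluster. Rates are averaged over the codebooks. Let $c(\delta)=\sigma_H^{-2}\sum_l\sigma_l^2\omega^{l\delta}$.

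*Theorem 3 ([1, Theorem 2]):* With directional quantization,

$$\Delta R_k\le\frac JN\sum_{\delta\in\mathcal D}\log\left(1+\sigma_H^2\,\mathsf{SNR}\left[|c(\delta)|^2\,2^{-\frac{B}{M-1}}+\frac{M-1}{M}\big(1-|c(\delta)|^2\big)\right]\right). \tag{9}$$

*Proof:* See Appendix IV. ∎

## VI. CONCLUSIONS

The rate lost to imperfect CSIT is at most the capacity of a Gaussian channel whose input has the power of the residual interference. This can be read directly from the two output entropies. At the rate-distortion limit that power is the same on every subcarrier, and the main theorem of [1] follows with its original hypothesis and constant. As in [1], the rate-distortion limit is an idealization, and we make no claim about finite scalar quantizers.

## APPENDIX I

Fix $k$ and $n$, and drop them from the scalars in (2) and drop $n$ from the vectors. Write $\mathsf h$ for differential entropy.

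*Proof of Lemma 1.* In $y=au+w+z$, the variables $u$, $z$ and the pair $(a,w)$ are mutually independent. Conditioning reduces entropy, and a complex variable $x$ satisfies $\mathsf h(x)\le\log(\pi e\,\mathbb E|x|^2)$. Hence

$$\mathsf h(y\mid a)\ \ge\ \mathsf h(y\mid a,w)\ =\ \mathbb E\log\big(\pi e(N_0+p|a|^2)\big),$$

$$\mathsf h(y\mid a,u)\ =\ \mathsf h(w+z\mid a,u)\ \le\ \mathsf h(w+z)\ \le\ \log\big(\pi e(N_0+\mathbb E|w|^2)\big).$$

These entropies are finite, since each is at least $\mathsf h(z)$ and all second moments are finite. Subtracting,

$$I(u;y\mid a)\ \ge\ \mathbb E\log\left(1+\frac{p|a|^2}{N_0}\right)-\log\left(1+\frac{\mathbb E|w|^2}{N_0}\right).$$

The unit vector $\widehat{\mathbf v}_k$ depends only on the other users, so it is independent of $\mathbf H_k$. Thus $a\sim\mathcal{CN}(0,\sigma_H^2)$, and the first term is $R_{\rm CSIT}$ by (3). ∎

*Proof of Theorem 1.* Let $\mathbf e=\mathbf H_k-\widehat{\mathbf H}_k$ and $\mathbf s=\sum_{j\ne k}\widehat{\mathbf v}_ju_j$. Zero forcing gives $\widehat{\mathbf H}_k^{\mathsf H}\mathbf s=0$, so $w=\mathbf e^{\mathsf H}\mathbf s$. By (1) and (5), $\mathbf e$ has independent zero-mean entries of variance $\sum_lD_l=D$. By (5) and independence across users, it is independent of the estimates and symbols taken together, hence of $\mathbf s$. Therefore

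$$\mathbb E|w|^2=D\,\mathbb E|\mathbf s|^2=D\,(M-1)\frac{\mathcal P}{M}.$$

Substituting in (4) gives the bound (6) on every subcarrier, and so for their average. ∎

## APPENDIX II

We check that (5) holds for every joint law with

$$I(\mathbf h_k;\widehat{\mathbf h}_k)\le MR(D)\log2,\qquad \mathbb E|\mathbf h_k-\widehat{\mathbf h}_k|^2\le MD,$$

whether the antennas are quantized separately or jointly. Drop $k$, and let $\nu$ run over the entries of $\mathbf h$ with positive variance. Put $\mathbf m=\mathbb E[\mathbf h\mid\widehat{\mathbf h}]$ and $d_\nu=\mathbb E|h_\nu-m_\nu|^2\le\sigma_\nu^2$. The two constraints read

$$\mathsf h(\mathbf h\mid\widehat{\mathbf h})\ge\sum_\nu\log(\pi eD_\nu),\qquad \sum_\nu d_\nu+\mathbb E|\mathbf m-\widehat{\mathbf h}|^2\le\sum_\nu D_\nu.$$

Let $\kappa\ge0$ be the relative entropy of the law of $\mathbf h-\mathbf m$ given $\widehat{\mathbf h}$ with respect to $\mathcal{CN}(\mathbf 0,\operatorname{diag}(D_\nu))$, averaged over $\widehat{\mathbf h}$. Then

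$$\kappa=\sum_\nu\left(\log(\pi D_\nu)+\frac{d_\nu}{D_\nu}\right)-\mathsf h(\mathbf h\mid\widehat{\mathbf h})\le\sum_\nu\frac{d_\nu-D_\nu}{D_\nu}\overset{(a)}{\le}\sum_\nu\frac{d_\nu-D_\nu}{\gamma}\le-\frac{\mathbb E|\mathbf m-\widehat{\mathbf h}|^2}{\gamma}.$$

Here (a) holds term by term: either $D_\nu=\gamma$, or $d_\nu\le\sigma_\nu^2=D_\nu<\gamma$. It follows that $\kappa=0$ and $\mathbf m=\widehat{\mathbf h}$ almost surely, which is (5). ∎

## APPENDIX III

Drop the user and antenna indices. The unitary $J$-point inverse DFT turns the observations into

$$\sqrt{J\beta\mathcal P}\sum_{l\equiv r}h[l]+\zeta_r,\qquad r=0,\dots,J-1,$$

with independent $\zeta_r\sim\mathcal{CN}(0,N_0)$. Distinct $r$ involve disjoint sets of taps. Consequently the eigenvalues $N\lambda_{(i)}$ are the numbers $Js_r$ in increasing order. Also, a tap $l\equiv r$ is estimated from the $r$-th observation alone, with error variance $\sigma_l^2-J\rho\sigma_l^4/(1+J\rho s_r)$.

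These variances sum to $D_{\rm AF}$, which equals $\frac1N\sum_n\sigma_e^2[n]$ by Parseval's identity. Gaussian MMSE errors are independent of the estimates, and here they are i.i.d. across antennas. So (7) proves the first claim.

For the inequality in (8), write

$$D_{\rm AF}=\sigma_H^2-\sum_{r=0}^{q-1}t_r\mu_r,\qquad t_r=\frac{J\rho s_r}{1+J\rho s_r},\qquad \mu_r=\sum_{l\equiv r}\frac{\sigma_l^2}{s_r}\,\sigma_l^2.$$

Each $\mu_r$ is a weighted average of the variances in class $r$, so it is at least the smallest of them. These minima belong to $q$ distinct taps. A sum of the $t_r$ against $q$ distinct tap variances is least when the $q$ smallest variances are used, in the order opposite to that of the $t_r$. Hence

$$\sum_rt_r\mu_r\ \ge\ \sum_{i=0}^{q-1}\frac{N\rho\lambda_{(i)}}{1+N\rho\lambda_{(i)}}\,\sigma_{[L-q+i]}^2,$$

which is (8). ∎

## APPENDIX IV

The interference computation follows [1], [2]. Let $X$ be the squared sine of the angle between $\mathbf H_k[n']$ and the reported codeword. For a single isotropic codeword the squared sine has distribution function $x^{M-1}$ on $[0,1]$, whatever the channel. So $X$ is independent of the channel, and $X^{M-1}$ is the minimum of $2^B$ independent uniform variables. This gives

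$$\mathbb EX\le\big(\mathbb EX^{M-1}\big)^{\frac1{M-1}}=(2^B+1)^{-\frac1{M-1}}\le2^{-\frac B{M-1}}.$$

Condition on the channel and codebook of UT $k$. The other reported directions are independent and isotropic. For $j\ne k$, the line spanned by $\widehat{\mathbf v}_j=\widehat{\mathbf v}_j[n']$ is therefore uniform in the $(M-1)$-dimensional space orthogonal to $\widehat{\mathbf H}_k[n']$. The projection of $\mathbf H_k[n']$ on that space has squared norm $|\mathbf H_k[n']|^2X$, so

$$\mathbb E\big|\mathbf H_k^{\mathsf H}[n']\widehat{\mathbf v}_j\big|^2=\frac{M\sigma_H^2\,\mathbb EX}{M-1}.$$

Finally, $\mathbf H_k[n'+\delta]-c(\delta)\mathbf H_k[n']$ is $\mathcal{CN}(\mathbf 0,\sigma_H^2(1-|c(\delta)|^2)\mathbf I)$, and it is independent of the channels at $n'$ and the codebooks. Summing over the $M-1$ interferers,

$$\mathbb E|w_k[n'+\delta]|^2=\sigma_H^2\mathcal P\left[|c(\delta)|^2\,\mathbb EX+\frac{M-1}{M}\big(1-|c(\delta)|^2\big)\right].$$

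Applying Lemma 1 and averaging over the subcarriers gives (9). ∎
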